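# A short proof of self-adjointness for the semi-relativistic Pauli–Fierz model, with applications of its Feynman–Kac formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spinless semi-relativistic Pauli–Fierz Hamiltonian
$$H=\sqrt{(p-\alpha A)^2+m^2}-m+V+H_{\rm rad}$$
is studied for all $\alpha\in\mathbb R$ and $m\ge0$. Its self-adjointness is deduced from one commutator bound for $(p-\alpha A)^2$ and an elementary inequality that survives taking square roots. No functional integral and no commutator with a square root is needed. Short proofs are also given of Hiroshima's Feynman–Kac formula, fall-off of bound states, Gaussian domination and convergence of Gibbs measures. Two of the original statements need correction, and we show why.

## 1 Introduction

### 1.1 Preliminary

The semi-relativistic Pauli–Fierz (SRPF) model couples a particle with relativistic kinetic energy to a quantized radiation field $A$ with ultraviolet cutoff $\hat\varphi$. Hiroshima [H14] analysed it for arbitrary coupling by functional integration. Our main purpose is a simple proof of his self-adjointness theorem. We then prove the other main results of [H14]. No lemma of that paper is assumed.

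### 1.2 Self-adjoint extensions and functional integrations

Two realizations of $H$ appear in [H14]. One is a form sum, defined there when $\omega^{3/2}\hat\varphi\in L^2$. The other, for Kato-class potentials, is the generator of a Feynman–Kac semigroup. Theorem 4.4 below gives the Feynman–Kac formula for the form sum assuming only $\hat\varphi/\sqrt\omega\in L^2$. The two realizations therefore agree, and one construction suffices.

### 1.3 Main results

We prove the following, corresponding to Theorems 4.5 and 4.7, 5.12, 6.8 and 7.3 of [H14].

- **(a)** Self-adjointness of $H$ (Theorem 3.3).
- **(b)** Fall-off of bound states (Theorem 5.1).
- **(c)** Gaussian domination of the ground state (Theorem 6.2).
- **(d)** Convergence of the finite volume Gibbs measures (Theorem 7.1).

**(a)** The known proof has two stages. In [H14], essential self-adjointness comes from the Feynman–Kac formula, a Burkholder type inequality and an invariant domain. Hidaka and Hiroshima [HH15] then prove closedness by estimating the commutator of $H_{\rm rad}$ with $((p-\alpha A)^2+m^2)^{1/4}$. With spin, the Dirac operator is available; see [MS09, KM11]. For the non-relativistic model there are operator-theoretic proofs by Hasler and Herbst [HH08] and Kußmaul [Ku26].

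We put $K=H_{\rm rad}+1$ and observe that the inequality
$$\operatorname{Re}(Lu,K^{-1}u)\ge0$$
passes from $L$ to $\sqrt L$ and makes $\sqrt L+K$ self-adjoint. For $L=(p-\alpha A)^2+c$, with a suitable constant $c$, it follows by completing a square. Changing $c$ to $m^2$ is a bounded perturbation of the square root.

The ingredients are classical. Criteria of this kind for operator sums are due to Brezis, Crandall and Pazy [BCP70], Okazawa [O73] and Sohr [So81]. Accretivity of fractional powers goes back to Kato [K61]. Commutators with the resolvent of $H_{\rm rad}$ occur in [HH08], and real parts of conjugated square roots in [KM11]. I have not found this combination applied to the SRPF model.

The domain $D(|p|)\cap D(H_{\rm rad})$ stated in [H14, HH15] requires $\hat\varphi/\omega\in L^2$. This condition is used there through the relative boundedness of $A$, but is not listed. We show that it is necessary, and we also determine the domain without it.

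**(b)** A resolvent identity replaces the martingale and stopping times of [H14]. Comparison with a modified potential is a standard device (see [KM11]), and the decay rates are those of [CMS90]. The exponential decay asserted in [H14] for confining potentials fails when $m=0$. We prove the polynomial bound in that case.

**(c)** The approximate ground states are positive mixtures of the functions $e^{iA(f)}$. One Gaussian integral then replaces the analytic continuation in [H14] and doubles the exponent in its theorem.

**(d)** We keep the idea of [H14] and express it as one operator identity. This yields convergence in total variation on bounded time intervals.

Section 2 defines the model. Section 3 proves (a) and uses no probability. Section 4 derives the Feynman–Kac formula, Sections 5–7 prove (b)–(d), and Section 8 justifies the two corrections.

## 2 Semi-relativistic Pauli–Fierz model

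### 2.1 SRPF model in Fock space

Let $d\ge3$ and $\omega(k)=|k|$. Let $\mathcal F$ be the boson Fock space over $L^2(\mathbb R^d\times\{1,\dots,d-1\})$, and $\mathcal F_{\rm fin}$ its finite particle subspace. Put $H_{\rm rad}=d\Gamma(\omega)$ and $N=d\Gamma(1)$. Inner products are linear in the second entry, and $a(f)=a^\dagger(f)^*$. For $w=\omega$ or $w=1$ we have the standard relations
$$\|a(f)\Psi\|\le\|w^{-1/2}f\|\,\|d\Gamma(w)^{1/2}\Psi\|,\qquad \|a^\dagger(f)\Psi\|^2=\|a(f)\Psi\|^2+\|f\|^2\|\Psi\|^2. \tag{2.1}$$

**Assumption 2.1.** Throughout, $\overline{\hat\varphi(k)}=\hat\varphi(-k)$ and $\hat\varphi/\sqrt\omega\in L^2(\mathbb R^d)$.

Let $e(k,j)$ be orthonormal polarization vectors perpendicular to $k$, and set
$$g_{\mu,x}(k,j)=e_\mu(k,j)\frac{\hat\varphi(k)}{\sqrt{\omega(k)}}e^{-ikx},\qquad A_\mu(x)=\frac{a^\dagger(g_{\mu,x})+a(g_{\mu,x})}{\sqrt2}.$$
In $\mathcal H=L^2(\mathbb R^d;\mathcal F)$, let $A_\mu=\int^\oplus A_\mu(x)\,dx$. Define $\Pi_\mu=p_\mu-\alpha A_\mu$ on the algebraic tensor product $\mathcal D=C_0^\infty(\mathbb R^d)\hat\otimes\mathcal F_{\rm fin}$.

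Let $L$ be the operator associated with the closure of the form $\sum_\mu\|\Pi_\mu F\|^2$ on $\mathcal D$. This is the Friedrichs realization of $(p-\alpha A)^2$. Thus $\mathcal D$ is a core for $L^{1/2}$, and each $\Pi_\mu$ extends continuously to $D(L^{1/2})$. Put
$$T=\sqrt{L+m^2}-m,\qquad h_0=\sqrt{p^2+m^2}-m,\qquad \langle F\rangle(x)=\|F(x)\|_{\mathcal F}.$$

**Definition 2.2.** Let $V=V_+-V_-$ be a real potential.

- $V\in\mathcal V_{\rm rel}$ if $\|Vf\|\le\gamma\||p|f\|+b\|f\|$ on $D(|p|)$ for some $\gamma<1$ and $b$.
- $V\in\mathcal V_{\rm qf}$ if $V_+\in L^1_{\rm loc}$ and $V_-$ is $h_0$-form bounded with relative bound less than one.
- $V\in\mathcal V_{\rm Kato}$ if $V_+\in L^1_{\rm loc}$ and $\|(h_0+z)^{-1}V_-\|_\infty\to0$ as $z\to\infty$.

The last condition is the relativistic Kato condition in the form used in [H14, Appendix C]. We have $\mathcal V_{\rm rel}\subset\mathcal V_{\rm qf}$ by [RS, Theorem X.18]. We also have $\mathcal V_{\rm Kato}\subset\mathcal V_{\rm qf}$, since Schur's test gives $\|V_-^{1/2}(h_0+z)^{-1}V_-^{1/2}\|\le\|(h_0+z)^{-1}V_-\|_\infty$.

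For $V\in\mathcal V_{\rm qf}$, the SRPF Hamiltonian is the form sum
$$H=T\,\dot+\,H_{\rm rad}\,\dot+\,V_+\,\dot-\,V_- .$$
Lemma 4.2 shows that this form is closed and bounded below.

### 2.2 SRPF model in function space

The standard facts collected here (see [S74, Chapters I and III]) are needed only from Section 4 on.

Let $\mathcal M$ be the real Hilbert space obtained from $L^2(\mathbb R^d;\mathbb R^d)$ with the semi-inner product
$$(f,g)=\frac12\sum_{\mu,\nu}\int\overline{\hat f_\mu(k)}\Big(\delta_{\mu\nu}-\frac{k_\mu k_\nu}{|k|^2}\Big)\hat g_\nu(k)\,dk .$$
Identify $\mathcal F$ with $L^2(Q)$, where $Q$ carries the centered Gaussian process $A(f)$, $f\in\mathcal M$, with this covariance. Then $A_\mu(x)=A(\lambda_{\mu,x})$. Here $\lambda_{\mu,x}$ has $\mu$-th component $(\hat\varphi/\sqrt\omega)^\vee(\cdot-x)$ and all other components zero. The map $x\mapsto\lambda_{\mu,x}$ is continuous, has constant norm, and satisfies $\sum_\mu\partial_{x_\mu}\lambda_{\mu,x}=0$ in the sense of distributions.

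Let $\mathcal E$, $Q_{\rm E}$ and $A_{\rm E}$ be the Euclidean counterparts. There are isometries $j_t:\mathcal M\to\mathcal E$ with $j_s^*j_t=e^{-|t-s|\omega}$. The isometries $J_t=\Gamma(j_t)$ act by substituting $A_{\rm E}(j_tf)$ for $A(f)$. For $t_0<\dots<t_n$, Nelson's formula reads
$$\prod_{k=0}^{n-1}\Big(e^{iA(f_k)}e^{-(t_{k+1}-t_k)H_{\rm rad}}\Big)=J_{t_0}^*\,e^{iA_{\rm E}(\sum_kj_{t_k}f_k)}J_{t_n}, \tag{2.2}$$
with the factors ordered from left to right.

## 3 Self-adjointness

### 3.1 Square roots

**Lemma 3.1.** *Let $M\ge0$ and $K\ge1$ be self-adjoint operators such that*
$$\operatorname{Re}(Mu,K^{-1}u)\ge0\qquad\text{for all }u\in D(M).$$
*Put $S=M^{1/2}$. Then $S+K$ is self-adjoint on $D(S)\cap D(K)$, and on this domain*
$$\|Su\|^2+\|Ku\|^2\le\|(S+K)u\|^2. \tag{3.1}$$

*Proof.* Let $s>0$ and write an arbitrary vector as $v=(M+s)u$. Then
$$\operatorname{Re}\big(M(M+s)^{-1}v,K^{-1}v\big)=(Mu,K^{-1}Mu)+s\operatorname{Re}(Mu,K^{-1}u)\ge0 .$$
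Hence the bounded nonnegative operators
$$S_n=\frac1\pi\int_0^nM(M+s)^{-1}\frac{ds}{\sqrt s}$$
satisfy $\operatorname{Re}(S_nv,K^{-1}v)\ge0$. Taking $v=Ku$ gives $\operatorname{Re}(S_nu,Ku)\ge0$ for $u\in D(K)$. So (3.1) holds with $S_n$ in place of $S$. By the spectral theorem $S_nu\to Su$ for $u\in D(S)$, and (3.1) follows.

Given $f$, let $u_n=(S_n+K)^{-1}f$. Then $\|Ku_n\|\le\|f\|$. Along a subsequence, $Ku_n\rightharpoonup Ku$ and $u_n\rightharpoonup u$ for some $u\in D(K)$. For $v\in D(S)$,
$$(Sv,u)=\lim_n(S_nv,u_n)=\lim_n(v,f-Ku_n)=(v,f-Ku).$$
Thus $u\in D(S)$ and $(S+K)u=f$. So $S+K\ge1$ is onto. Its inverse is symmetric and everywhere defined, and therefore $S+K$ is self-adjoint. ∎

### 3.2 A commutator bound and self-adjointness

**Lemma 3.2.** *Let $w=\omega$ or $w=1$, let $z\ge1$, and put $R=(d\Gamma(w)+z)^{-1}$. Suppose that $w^{1/2}g_{\mu,0}\in L^2$ for all $\mu$, and set $c_\mu=\sqrt{2/z}\,|\alpha|\,\|w^{1/2}g_{\mu,0}\|$. Then $R$ leaves $D(L^{1/2})$ invariant, and*
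$$|(G,[\Pi_\mu,R]F)|\le c_\mu\|R^{1/2}G\|\,\|R^{1/2}F\|\qquad(F\in D(L^{1/2}),\ G\in\mathcal H). \tag{3.2}$$

*Proof.* Write $K=R^{-1}$ and $g=g_{\mu,x}$. Let $u,v\in\mathcal F_{\rm fin}\cap D(K)$. If $wg\in L^2$, the commutation relations give
$$(Ku,A_\mu(x)v)-(A_\mu(x)u,Kv)=\tfrac1{\sqrt2}\big\{(a(wg)u,v)-(u,a(wg)v)\big\}.$$
By (2.1) and $K\ge z$, the modulus of the left side is at most
$$\sqrt{2/z}\,\|w^{1/2}g\|\,\|K^{1/2}u\|\,\|K^{1/2}v\|.$$
The left side is $L^2$-continuous in $g$. Approximating $g$ by $1_{\{w\le n\}}g$ therefore removes the condition $wg\in L^2$.

For $F,G\in\mathcal D$, take $u=RG(x)$ and $v=RF(x)$, and integrate over $x$. Since $R$ commutes with $p_\mu$, this proves (3.2) on $\mathcal D$. In particular $[\Pi_\mu,R]$ is bounded. As $R\mathcal D\subset\mathcal D$, both assertions follow by closure. ∎

**Theorem 3.3 (Self-adjointness).** *Let $\alpha\in\mathbb R$, $m\ge0$, $\hat\varphi\in L^2$ and $V\in\mathcal V_{\rm rel}$.*

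1. *The operator sum $T+V+H_{\rm rad}$ is self-adjoint and bounded below on $D(T)\cap D(H_{\rm rad})$. It equals $H$.*
2. *If $\hat\varphi/\omega\in L^2$, then $D(H)=D(|p|)\cap D(H_{\rm rad})$.*
3. *In all cases, $D(H)\cap D(|p|)$ is a core for $H$.*

The hypotheses $\hat\varphi/\sqrt\omega,\ \omega^{3/2}\hat\varphi\in L^2$ of [H14] imply $\hat\varphi\in L^2$.

*Proof.* (1) Let $K=H_{\rm rad}+1$ and $R=K^{-1}$. For $F\in D(L)$, Lemma 3.2 gives
$$\operatorname{Re}(LF,RF)\ge\sum_\mu\Big(\|R^{1/2}\Pi_\mu F\|^2-c_\mu\|R^{1/2}\Pi_\mu F\|\,\|R^{1/2}F\|\Big)\ge-c\,(F,RF),$$
where $c=\frac14\sum_\mu c_\mu^2=\frac{d-1}2\alpha^2\|\hat\varphi\|^2$. So Lemma 3.1 applies to $M=L+c$. With $S=\sqrt{L+c}$, the operator $S+K$ is self-adjoint on $D(T)\cap D(H_{\rm rad})$. The difference $T-S$ is bounded.

To add $V$, let $F\in\mathcal D$. The function $u=\langle F\rangle$ is Lipschitz with compact support. Since $A_\mu(x)$ is symmetric,
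$$u\,\partial_\mu u=\operatorname{Re}(F(x),i\Pi_\mu F(x))_{\mathcal F}.$$
Hence $\||p|u\|\le\|L^{1/2}F\|$, and
$$\|VF\|=\|Vu\|\le\gamma\|L^{1/2}F\|+b\|F\|.$$
This bound extends to $D(L^{1/2})$. By (3.1), $\|L^{1/2}F\|\le\|(S+K)F\|$. The Kato–Rellich theorem now proves self-adjointness and semiboundedness. The form sum extends this self-adjoint operator, so the two coincide.

(2) If $F\in D(L^{1/2})\cap D(A_\mu)$, testing against $\mathcal D$ shows that
$$F\in D(p_\mu),\qquad p_\mu F=\Pi_\mu F+\alpha A_\mu F. \tag{3.3}$$
When $\hat\varphi/\omega\in L^2$, (2.1) gives $\|A_\mu F\|\le C\|K^{1/2}F\|$. So $D(H)\subset D(|p|)$.

Conversely, $\|L^{1/2}F\|\le\||p|F\|+C\|K^{1/2}F\|$ on $\mathcal D\cap D(K)$. This set is a core for $|p|+K$, so $D(|p|)\cap D(K)\subset D(L^{1/2})$.

(3) Let $F\in D(H)$ and $R_z=z(N+z)^{-1}$. Lemma 3.2 with $w=1$ gives $\|[\Pi_\mu,R_z]\|\le Cz^{-1/2}$. As $z\to\infty$, it follows that $R_zF\to F$ in the graph norms of $L^{1/2}$ and $H_{\rm rad}$, hence in that of $H$. Finally $R_zF\in D(N)\subset D(A_\mu)$, so $R_zF\in D(|p|)$ by (3.3). ∎

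## 4 Feynman–Kac type formula

From now on only Assumption 2.1 is imposed on $\hat\varphi$. We follow the scheme of [H14], namely subordination and then the Trotter formula. Itô's formula is applied to Pauli–Fierz semigroups, in a more general setting, in [GMM14].

### 4.1 The kinetic term

Let $B$ be a $d$-dimensional Brownian motion. Let $\sigma$ be an independent subordinator with $\mathbb E[e^{-u\sigma_t}]=e^{-t(\sqrt{2u+m^2}-m)}$. We write $\mathbb E^x$ when $B_0=x$.

The process $X_t=B_{\sigma_t}$ has transition semigroup $e^{-th_0}$. Its density $k_t$ is bounded. Being a mixture of Gaussians, $k_t$ is also strictly positive and radially decreasing.

With $\sigma^*(r)=\inf\{t:\sigma_t>r\}$, define
$$Z_s=\sum_\mu\int_0^s\lambda_{\mu,B_r}\,dB^\mu_r,\qquad I_t=\sum_\mu\int_0^{\sigma_t}j_{\sigma^*(r)}\lambda_{\mu,B_r}\,dB_r^\mu,\qquad W_t=J_0^*e^{-i\alpha A_{\rm E}(I_t)}J_t .$$
Conditionally on $\sigma$, the first two are ordinary Hilbert space valued Itô integrals with bounded integrands. Note that $\|W_t\|\le1$.

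**Lemma 4.1.** *For $F\in\mathcal H$ and almost every $x$,*
$$(e^{-sL/2}F)(x)=\mathbb E^x[e^{-i\alpha A(Z_s)}F(B_s)].$$

*Proof.* Choose a jointly measurable version $\mathbf a_\mu(x,\chi)$, $\chi\in Q$, of $A(\lambda_{\mu,x})$. All its moments are bounded in $x$. For almost every $\chi$ we have $\mathbf a\in L^4_{\rm loc}$ and $\nabla\cdot\mathbf a=0$. Let $\mathcal P$ be the polynomials in the variables $A(f)$. On $\mathcal D_0=C_0^\infty\hat\otimes\mathcal P$, the operator $L$ acts as
$$(p-\alpha\mathbf a)^2=-\Delta+2i\alpha\,\mathbf a\cdot\nabla+\alpha^2|\mathbf a|^2 .$$

We first show that $\mathcal D_0$ is a core for $L$. Suppose $G\perp(L+1)\mathcal D_0$. For $f\in C_0^\infty$, the function
$$\chi\mapsto\big(G(\cdot,\chi),((p-\alpha\mathbf a)^2+1)f\big)_{L^2(\mathbb R^d)}$$
lies in $L^{3/2}(Q)$ and annihilates $\mathcal P$. Since $\mathcal P$ is dense in $L^3(Q)$, it vanishes almost surely. By separability, the null set can be chosen independently of $f$. The Leinfelder–Simader theorem [LS81] states that $(p-\alpha\mathbf a)^2$ is essentially self-adjoint on $C_0^\infty$ whenever $\mathbf a\in L^4_{\rm loc}$ and $\nabla\cdot\mathbf a\in L^2_{\rm loc}$. Hence $G=0$.

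Now let $P_sF$ be the right side of the asserted formula. Each $P_s$ is a contraction. Since $A$ is a linear isometry, $A(Z_s)=\int_0^s\mathbf a(B_r)\cdot dB_r$. For $F\in\mathcal D_0$, Itô's formula gives
$$d\big(e^{-i\alpha A(Z_s)}F(B_s)\big)=e^{-i\alpha A(Z_s)}\Big\{i(\Pi F)(B_s)\cdot dB_s-\tfrac12(LF)(B_s)\,ds\Big\}.$$
The martingale term is square integrable, so
$$P_sF=F-\tfrac12\int_0^sP_rLF\,dr.$$
This identity shows that $P_s$ is strongly continuous, and it extends to $F\in D(L)$. For such $F$, the function $r\mapsto P_re^{-(s-r)L/2}F$ has derivative zero. Hence $P_s=e^{-sL/2}$. ∎

**Lemma 4.2.** *We have $(e^{-tT}F)(x)=\mathbb E^x[e^{-i\alpha A(Z_{\sigma_t})}F(X_t)]$. If $V\in\mathcal V_{\rm qf}$, then $V_-$ is $T$-form bounded with relative bound less than one.*

*Proof.* The formula follows from $e^{-tT}=\mathbb E[e^{-\sigma_tL/2}]$. It implies $\langle e^{-tT}F\rangle\le e^{-th_0}\langle F\rangle$. Integrating against $t^{-1/2}e^{-zt}dt$ gives $\langle(T+z)^{-1/2}F\rangle\le(h_0+z)^{-1/2}\langle F\rangle$. Thus, for large $z$,
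$$\|V_-^{1/2}(T+z)^{-1/2}\|\le\|V_-^{1/2}(h_0+z)^{-1/2}\|<1.\qquad∎$$

### 4.2 The full Hamiltonian

For a partition $\mathfrak t$: $0=t_0<\dots<t_n=t$ with mesh $|\mathfrak t|$, set
$$W^{\mathfrak t}=\prod_{k=0}^{n-1}\Big(e^{-i\alpha A(Z_{\sigma_{t_{k+1}}}-Z_{\sigma_{t_k}})}\,e^{-(t_{k+1}-t_k)H_{\rm rad}}\Big).$$
Let $\theta_r$ send $(B,\sigma)$ to $(B_{\sigma_r+\cdot},\,\sigma_{r+\cdot}-\sigma_r)$. Given the past up to time $r$, the shifted pair is a copy of $(B,\sigma)$ with $B$ started at $X_r$. We call this the Markov property.

**Lemma 4.3.** *As $|\mathfrak t|\to0$, $W^{\mathfrak t}\to W_t$ strongly, in probability. Moreover, almost surely,*
$$W_{r+t}=W_r\,(W_t\circ\theta_r). \tag{4.1}$$

*Proof.* By (2.2), $W^{\mathfrak t}=J_0^*e^{-i\alpha A_{\rm E}(I^{\mathfrak t})}J_t$. Here $I^{\mathfrak t}$ is $I_t$ with $\sigma^*(r)$ replaced by $t_k$ for $\sigma_{t_k}\le r<\sigma_{t_{k+1}}$. For such $r$ we have $t_k\le\sigma^*(r)\le t_{k+1}$. The Itô isometry therefore gives
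$$\mathbb E^x\big[\|I^{\mathfrak t}-I_t\|^2\,\big|\,\sigma\big]\le2\sigma_t\sum_\mu\big(\lambda_{\mu,0},(1-e^{-|\mathfrak t|\omega})\lambda_{\mu,0}\big)\to0 .$$
The first claim follows because $v\mapsto e^{iA_{\rm E}(v)}$ is strongly continuous. Identity (4.1) is evident for the products over partitions containing $r$, and it passes to the limit. ∎

The proof also identifies $I_t$ with the integral ${\rm I}[0,t]$ of [H14], which is defined as the limit of the dyadic sums $I^{\mathfrak t}$.

**Theorem 4.4 (Feynman–Kac formula).** *Let $V\in\mathcal V_{\rm qf}$ and $G\in\mathcal H$. For almost every $x$,*
$$(e^{-tH}G)(x)=\mathbb E^x\big[e^{-\int_0^tV(X_s)ds}\,W_tG(X_t)\big]. \tag{4.2}$$

*Proof.* First let $V$ be bounded and continuous. Put $\delta=t/n$ and $t_k=k\delta$. Lemma 4.2 and the Markov property give
$$\big((e^{-\delta T}e^{-\delta(H_{\rm rad}+V)})^nG\big)(x)=\mathbb E^x\big[e^{-\delta\sum_{k=1}^nV(X_{t_k})}W^{\mathfrak t}G(X_t)\big].$$
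The left side tends to $e^{-tH}G$ by the Trotter–Kato formula for form sums [K78]. The right side tends to that of (4.2) by Lemma 4.3 and dominated convergence.

A bounded measurable $V$ is an almost everywhere limit of uniformly bounded continuous potentials. The Hamiltonians then converge strongly on their common domain. The expectations converge because $X_s$ has a density. So (4.2) holds for such $V$.

In general $V\in L^1_{\rm loc}$. Since paths are bounded on $[0,t]$, Fubini's theorem shows that $\int_0^t|V(X_s)|ds<\infty$ almost surely, for almost every $x$. Apply (4.2) to $V_+\wedge n-V_-\wedge k$, and let first $n\to\infty$ and then $k\to\infty$. By Lemma 4.2 the forms are uniformly bounded below and converge monotonically to closed forms. Hence the semigroups converge strongly [S78].

On the right side, the first limit is dominated by $e^{tk}\langle G\rangle(X_t)$. For the second, begin with $\alpha=0$ and $G=f\otimes1$, $f\ge0$. Monotone convergence gives
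$$\mathbb E^x\big[e^{-\int_0^tV(X_s)ds}f(X_t)\big]=(e^{-th}f)(x),\qquad h=h_0\,\dot+\,V. \tag{4.3}$$
With $f=\langle G\rangle$, this supplies an integrable majorant for the general case. ∎

## 5 Fall-off of bound states

**Theorem 5.1 (Fall-off).** *Let $V\in\mathcal V_{\rm Kato}$ and $H\Phi=E\Phi$. Suppose $\liminf_{|x|\to\infty}V(x)>E$. Then there are $C,c>0$ such that, for almost every $x$,*
$$\|\Phi(x)\|_{\mathcal F}\le C\|\Phi\|\times\begin{cases}(1+|x|)^{-d-1},&m=0,\\ e^{-c|x|},&m>0.\end{cases}$$

The hypothesis covers both cases of [H14], namely $\lim V_-+E<0$ and $V\to\infty$.

*Proof.* Let $u=\langle\Phi\rangle$. By Khas'minskii's lemma, $\sup_x\mathbb E^x[e^{2\int_0^1V_-(X_s)ds}]<\infty$. So (4.2) and the Schwarz inequality give
$$u(x)\le C\,\mathbb E^x[u(X_1)^2]^{1/2}\le C\|k_1\|_\infty^{1/2}\|\Phi\|.$$
It remains to treat large $|x|$.

Choose $\kappa,\rho>0$ with $V\ge E+\kappa$ for $|x|>\rho$, and put $U=(E+\kappa-V)_+$. Then $U$ is integrable, supported in $|x|\le\rho$, and $H$-form bounded. In particular
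$$\|Uu\|_1\le\|U\|_1^{1/2}\|U^{1/2}\Phi\|\le C\|\Phi\|.$$

Let $H'$ be the Hamiltonian with potential $V+U\ge E+\kappa$. It has the same form domain as $H$, and $(H'-E)\Phi=U\Phi$ in the dual of that domain. Since $(U\wedge n)\Phi\to U\Phi$ in this dual space,
$$\Phi=\lim_n(H'-E)^{-1}(U\wedge n)\Phi.$$
Integrating (4.2) for $H'$ over $t$ gives $\langle(H'-E)^{-1}F\rangle\le r_\kappa*\langle F\rangle$, where $r_\kappa=\int_0^\infty e^{-\kappa t}k_t\,dt$. As $r_\kappa$ is radially decreasing,
$$u(x)\le(r_\kappa*Uu)(x)\le C\|\Phi\|\,r_\kappa(|x|-\rho)\qquad(|x|>\rho).$$

If $m=0$, then $k_t(x)=c_dt(t^2+|x|^2)^{-(d+1)/2}$. Hence $r_\kappa(x)\le c_d\kappa^{-2}|x|^{-d-1}$.

If $m>0$, then for small $c>0$,
$$\int e^{cy_1}r_\kappa(y)\,dy=\int_0^\infty e^{-t(\kappa-m+\sqrt{m^2-c^2})}\,dt<\infty .$$
For $|x|\ge2$, restrict the left integral to the unit ball centered at $(|x|-1,0,\dots,0)$. There $r_\kappa(y)\ge r_\kappa(x)$ and $y_1\ge|x|-2$. Hence $r_\kappa(x)\le Ce^{-c|x|}$. ∎

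## 6 Gaussian domination of ground states

In Sections 6 and 7, let $V\in\mathcal V_{\rm qf}$. As in [H14], we suppose that $E=\inf\operatorname{spec}H$ is an eigenvalue. Fix $0\le\phi\in L^2(\mathbb R^d)$ with $\phi\ne0$, and put
$$\phi_t=e^{-t(H-E)}(\phi\otimes1).$$
The rotation in the next proof is due to Hiroshima [H00].

**Lemma 6.1.** *The eigenvalue $E$ is simple. It has a normalized eigenvector $\varphi_{\rm g}$, independent of $\phi$, such that $\phi_t\to c_\phi\varphi_{\rm g}$ with $c_\phi>0$.*

*Proof.* We use the Perron–Frobenius theorem [RS, Theorem XIII.44]. For a positivity preserving self-adjoint semigroup whose generator has a ground state, it says that the semigroup is positivity improving if and only if the ground state is unique and strictly positive. In particular $e^{-tH_{\rm rad}}$ is positivity improving.

Let $\Theta=(-i)^N$, on either Gaussian space. It intertwines with $J_t$. Let $\tau_v$ be the translation $A_{\rm E}(f)\mapsto A_{\rm E}(f)-(v,f)$, and use the same notation on $Q$. These translations preserve null sets by the Cameron–Martin theorem. Evaluation on the total set of vectors $e^{A_{\rm E}(f)}$ gives
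$$\Theta e^{iA_{\rm E}(v)}\Theta^{-1}=e^{A_{\rm E}(v)-\|v\|^2}\tau_{2v},\qquad\tau_{2v}J_t=J_t\tau_{2j_t^*v}.$$

Take $v=-\alpha I_t$ and nonzero $\Psi,\Psi'\ge0$ in $L^2(Q)$. The function $\Psi''=\tau_{2j_t^*v}\Psi'$ is nonnegative and nonzero, and
$$(\Psi,\Theta W_t\Theta^{-1}\Psi')=\int_{Q_{\rm E}}e^{A_{\rm E}(v)-\|v\|^2}\,J_0\Psi\cdot J_t\Psi''.$$
This is strictly positive, because $\int J_0\Psi\cdot J_t(\Psi''\wedge1)=(\Psi,e^{-tH_{\rm rad}}(\Psi''\wedge1))>0$.

By (4.2) and $k_t>0$, the operator $\Theta e^{-tH}\Theta^{-1}$ is positivity improving. So $E$ is simple, and we may choose $\Theta\varphi_{\rm g}>0$. Since $\Theta1=1$, we have $c_\phi=(\varphi_{\rm g},\phi\otimes1)>0$. The spectral theorem gives the convergence. ∎

For $\xi\in\mathcal M$, let $A_\xi=\int^\oplus A(\xi(\cdot-x))\,dx$. The number $\|\xi\|^2$ is denoted ${\rm q_E}({\rm j}_0\xi)$ in [H14].

**Theorem 6.2 (Gaussian domination).** *If $0\le\beta<(2\|\xi\|^2)^{-1}$, then $\varphi_{\rm g}\in D(e^{\beta A_\xi^2/2})$ and*
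$$\|e^{\beta A_\xi^2/2}\varphi_{\rm g}\|^2\le(1-2\beta\|\xi\|^2)^{-1/2}.$$

*Proof.* For $v\in\mathcal E$,
$$J_0^*e^{iA_{\rm E}(v)}=e^{-(\|v\|^2-\|j_0^*v\|^2)/2}\,e^{iA(j_0^*v)}.$$
So (4.2) and (4.3) show that, for almost every $x$,
$$\phi_t(x)=\int_{\mathcal M}e^{iA(f)}\,\nu(df)$$
with a finite positive measure $\nu=\nu_{t,x}$. Let $\eta=\xi(\cdot-x)$ and $s\in\mathbb R$. A Gaussian integration gives
$$\int_Qe^{sA(\eta)}|\phi_t(x)|^2=e^{s^2\|\xi\|^2/2}\iint e^{is(\eta,f-f')}e^{-\|f-f'\|^2/2}\,\nu(df)\,\nu(df').$$
The double integral is bounded in modulus by its value at $s=0$, which is $\|\phi_t(x)\|^2$.

Put $s=\sqrt{2\beta}\,y$. Integrate over $y$ with the standard normal law, and then over $x$. This gives
$$\|e^{\beta A_\xi^2/2}\phi_t\|^2\le(1-2\beta\|\xi\|^2)^{-1/2}\|\phi_t\|^2 .$$
Lemma 6.1 and Fatou's lemma, along an almost everywhere convergent subsequence, complete the proof. ∎

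## 7 Measures associated with the ground state

Let $\mathcal X$ be the space of càdlàg paths $\mathbb R\to\mathbb R^d$. Let $\mathcal G_s$ be the $\sigma$-field generated by the coordinates with times in $[-s,s]$. For $O\in\mathcal G_t$, define
$$\mu_t(O)=\frac1{\mathcal Z_t}\int dx\,\mathbb E^x\Big[1_O(X_{t+\cdot})\,\phi(X_0)\phi(X_{2t})\,e^{-\frac{\alpha^2}2\|I_{2t}\|^2}e^{-\int_0^{2t}V(X_r)dr}\Big],$$
where $\mathcal Z_t$ normalizes the total mass to one.

This is the law on $[-t,t]$ of the finite volume Gibbs measure of [H14], with the time origin moved to the left endpoint. The move is harmless: the two-sided process is stationary under $\int dx\,\mathbb E^x$, and time translations are unitary on $\mathcal E$.

**Theorem 7.1 (Local convergence and uniqueness).** *There is a probability measure $\mu_\infty$ on $\mathcal X$, independent of $\phi$, such that for every $s>0$*
$$\lim_{t\to\infty}\,\sup_{O\in\mathcal G_s}|\mu_t(O)-\mu_\infty(O)|=0 .$$

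*Proof.* For $O\in\mathcal G_s$, define
$$(\Lambda^s_OG)(x)=e^{2sE}\,\mathbb E^x\big[1_O(X_{s+\cdot})\,e^{-\int_0^{2s}V(X_r)dr}\,W_{2s}G(X_{2s})\big].$$
By (4.3), $\|\Lambda_O^s\|\le e^{2sE}\|e^{-2sh}\|$, uniformly in $O$.

Let $t>s$. Use (4.1) and the Markov property at the times $t-s$ and $t+s$, and apply (4.2) on the two outer intervals. The result is
$$\Lambda_O^t=e^{-(t-s)(H-E)}\,\Lambda_O^s\,e^{-(t-s)(H-E)} .$$
Since $(1,W_{2t}1)=e^{-\alpha^2\|I_{2t}\|^2/2}$, it follows that
$$\mu_t(O)=\frac{(\phi\otimes1,\Lambda^t_O\,\phi\otimes1)}{\|\phi_t\|^2}=\frac{(\phi_{t-s},\Lambda_O^s\phi_{t-s})}{\|\phi_t\|^2}\longrightarrow(\varphi_{\rm g},\Lambda_O^s\varphi_{\rm g}).$$
By Lemma 6.1 the convergence is uniform in $O\in\mathcal G_s$. The limits are therefore probability measures on the $\mathcal G_s$. They are consistent in $s$ and independent of $\phi$.

The spaces of càdlàg paths on $[-n,n]$ are standard Borel spaces, and their projective limit is $\mathcal X$. Kolmogorov's extension theorem for such limits [P67, Chapter V] yields a unique $\mu_\infty$. ∎

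## 8 Concluding remarks

### 8.1 The infrared condition

The hypothesis in Theorem 3.3(2) cannot be dropped when $\alpha\ne0$.

**Proposition 8.1.** *In the setting of Theorem 3.3, suppose that $\alpha\ne0$ and $D(|p|)\cap D(H_{\rm rad})\subset D(H)$. Then $\hat\varphi/\omega\in L^2$.*

*Proof.* Fix a normalized $u\in C_0^\infty$. The closed graph theorem and (3.3) give
$$\|A_\mu(u\otimes\Psi)\|\le C(\|H_{\rm rad}\Psi\|+\|\Psi\|),\qquad\Psi\in D(H_{\rm rad})\cap D(N^{1/2}).$$
Let $f\in L^2$ be supported in $|k|\le1$, with $\|\sqrt\omega f\|\le1$. Take for $\Psi$ the normalized coherent vector with $a(g)\Psi=(g,f)\Psi$. Then
$$\|H_{\rm rad}\Psi\|^2=\|\sqrt\omega f\|^4+\|\omega f\|^2\le2,\qquad (u\otimes\Psi,A_\mu\,u\otimes\Psi)=\sqrt2\operatorname{Re}(f,\varrho\,g_{\mu,0}),$$
where $\varrho(k)=\int|u(x)|^2e^{-ikx}dx$. The last expression is thus bounded uniformly in $f$. By duality, $\varrho\,g_{\mu,0}/\sqrt\omega$ is square integrable on $|k|\le1$. Since $\varrho$ is continuous and $\varrho(0)=1$, summing over $\mu$ proves the claim. ∎

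For example, $d=3$ and $\hat\varphi=|k|^{-1/2}1_{\{|k|\le1\}}$ satisfy the listed assumptions of [H14], but $\hat\varphi/\omega\notin L^2$. Parts (1) and (3) of Theorem 3.3 still apply.

### 8.2 Confining potentials and zero mass

Exponential decay in Theorem 5.1 can fail for $m=0$ even if $V\to\infty$. Take $\alpha=0$, $V=|x|^2$ and $\Phi=\psi\otimes1$, where $\psi>0$ is the ground state of $|p|+|x|^2$. If $\psi$ decayed exponentially, $\hat\psi$ would be smooth with $\hat\psi(0)>0$. The eigenvalue equation would then make $|k|=E+\Delta\hat\psi/\hat\psi$ smooth at the origin, which is false.

## References

- [BCP70] H. Brezis, M. G. Crandall and A. Pazy, Perturbations of nonlinear maximal monotone sets in Banach space, *Comm. Pure Appl. Math.* 23 (1970).
- [CMS90] R. Carmona, W. C. Masters and B. Simon, Relativistic Schrödinger operators: asymptotic behavior of the eigenfunctions, *J. Funct. Anal.* 91 (1990).
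- [GMM14] B. Güneysu, O. Matte and J. S. Møller, Stochastic differential equations for models of non-relativistic matter interacting with quantized radiation fields, arXiv:1402.2242.
- [HH08] D. Hasler and I. Herbst, On the self-adjointness and domain of Pauli-Fierz type Hamiltonians, arXiv:0707.1713.
- [HH15] T. Hidaka and F. Hiroshima, Self-adjointness of the semi-relativistic Pauli-Fierz Hamiltonian, arXiv:1402.2024.
- [H00] F. Hiroshima, Ground states of a model in nonrelativistic quantum electrodynamics II, *J. Math. Phys.* 41 (2000).
- [H14] F. Hiroshima, Functional integral approach to semi-relativistic Pauli-Fierz models, arXiv:1304.4735.
- [K61] T. Kato, Fractional powers of dissipative operators, *J. Math. Soc. Japan* 13 (1961).
- [K78] T. Kato, Trotter's product formula for an arbitrary pair of self-adjoint contraction semigroups, in *Topics in Functional Analysis*, Academic Press, 1978.
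- [KM11] M. Könenberg and O. Matte, Ground states of semi-relativistic Pauli-Fierz and no-pair Hamiltonians in QED at critical Coulomb coupling, arXiv:1106.1393.
- [Ku26] V. Kußmaul, Self-adjointness of the standard model of non-relativistic QED, arXiv:2606.16947.
- [LS81] H. Leinfelder and C. G. Simader, Schrödinger operators with singular magnetic vector potentials, *Math. Z.* 176 (1981).
- [MS09] T. Miyao and H. Spohn, Spectral analysis of the semi-relativistic Pauli-Fierz Hamiltonian, *J. Funct. Anal.* 256 (2009).
- [O73] N. Okazawa, Perturbations of linear $m$-accretive operators, *Proc. Amer. Math. Soc.* 37 (1973).
- [P67] K. R. Parthasarathy, *Probability Measures on Metric Spaces*, Academic Press, 1967.
- [RS] M. Reed and B. Simon, *Methods of Modern Mathematical Physics* II and IV, Academic Press, 1975 and 1978.
- [S74] B. Simon, *The $P(\phi)_2$ Euclidean (Quantum) Field Theory*, Princeton University Press, 1974.
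- [S78] B. Simon, A canonical decomposition for quadratic forms with applications to monotone convergence theorems, *J. Funct. Anal.* 28 (1978).
- [So81] H. Sohr, Ein neues Surjektivitätskriterium im Hilbertraum, *Monatsh. Math.* 91 (1981).
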